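\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\p{\partial}
\def\a{\alpha}
\def\iu{\mathrm{i}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\V{\mathcal{V}}
\def\A{\mathbf{A}}
\def\bL{\mathbf{L}}
\def\n{\mathbf{n}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{All vertex couplings as limits of Dirichlet Laplacians in junctions of thin rods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which self-adjoint vertex conditions on a star graph are limits of the Dirichlet Laplacian in a junction of thin rods. In every dimension $d\geqslant2$ they are exactly the conditions invariant under complex conjugation. All other conditions are obtained by adding a magnetic field inside the junction. The junctions are smooth, their size is proportional to the thickness $\e$ of the rods, and the resolvents converge in norm at the rate $\e^{1/2}$. We deduce this from an exact statement: by attaching one blind corrugated rod to any junction, one can prescribe its scattering data at finitely many energies, thresholds included.
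\end{abstract}

\section*{Introduction}

The Dirichlet Laplacian in a thin rod is approximated by an ordinary differential operator on the axis of the rod, see \cite{DE}, \cite{BMT}. Borisov and Cardone \cite{BC} carried this reduction to all orders. They separate a transversal mode, make a multiscale ansatz, and obtain the effective operator from a solvability condition. Its coefficients are explicit functions of the shape of the rod.

If $n$ rods meet, the limiting operator lives on a graph and needs a condition at the vertex. The self-adjoint conditions are parameterized by the unitary group $U(n)$, see \cite{ES}, \cite{KS}. A basic question about quantum graphs is which of them come from actual thin networks. For the Neumann Laplacian the natural limit is the Kirchhoff condition \cite{KZ}, \cite{RS}. Exner and Post \cite{EP}, building on \cite{CET}, obtained every coupling from Neumann-type networks by adding new edges together with electric and magnetic potentials.

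Quantum wires are modelled by the Dirichlet condition, and there much less is known. Post \cite{P} showed that narrow junctions decouple the edges. Molchanov and Vainberg \cite{MV} and Grieser \cite{G} treated a rescaled junction of fixed shape. The limiting condition is then scale invariant. It is described by a projector determined by the resonances of the junction at the threshold of the continuous spectrum, and these works leave open which projectors occur. For two edges, nontrivial families of couplings were obtained from bent strips in \cite{ACF}, \cite{CE}. To the best of our knowledge, the problem of finding all couplings attainable by Dirichlet networks has remained open; see the discussions in \cite{EP} and \cite[Ch.~8]{EK}.

A related problem is to design a waveguide with given scattering properties. Small perturbations of a strip that are invisible at given frequencies were constructed in \cite{BN}. In \cite{CHN} a given obstacle in an acoustic waveguide was cloaked approximately by thin resonators, in the regime of one propagating mode.

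In this paper we solve the problem on vertex couplings completely. We also solve the design problem for Dirichlet waveguides exactly, for any number of modes and finitely many energies. The idea is to run the reduction of \cite{BC} backwards: we choose the effective operator first and then find a rod that produces it. A rod with slightly corrugated walls yields a first order system for the amplitudes of all its propagating modes. The coefficient matrix of this system is at our disposal, and it can steer any self-adjoint boundary condition to any other.

Section 1 states the problem and the results. In Section 2 we pass to a problem in a bounded domain and prove two auxiliary lemmas. Section 3 contains the construction of the corrugated rod and the solution of the design problem. In Section 4 we pass to the limit of thin rods.

\section{Formulation of the problem and the main results}

Let $d\geqslant2$. An \emph{outlet} is a half-cylinder $Q_j=\{(z,\xi):z>0,\ \xi\in\omega_j\}$ in $\R^d$, written in its own Cartesian coordinates. Here $\omega_j\subset\R^{d-1}$ is a bounded domain with $C^\infty$ boundary, an interval if $d=2$. A \emph{junction} is a connected open set $\Pi$ with $C^\infty$ boundary which is the union of a bounded set and of outlets $Q_1,\ldots,Q_n$ with pairwise distinct directions. We assume that the sets $\widehat Q_j:=\{z\geqslant-1,\ \xi\in\overline{\omega}_j\}$ are disjoint and that near $\widehat Q_j$ the set $\Pi$ coincides with the cylinder $\R\times\omega_j$. The bounded set $\Pi^0:=\Pi\setminus\bigcup_j\overline{Q}_j$ is the \emph{core} of $\Pi$.

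A junction may carry a magnetic potential $\A\in C_0^\infty(\Pi;\R^d)$ vanishing near the sets $\widehat Q_j$. Unless it is mentioned, $\A=0$. A \emph{compact family} of junctions is a family $(\Phi_\tau(\Pi),\A_\tau)$, with $\tau$ in a compact set, where the diffeomorphisms $\Phi_\tau$ of $\R^d$ and the potentials $\A_\tau$ depend continuously on $\tau$ in $C^\infty$. We require $\Phi_\tau=\mathrm{id}$ and $\A_\tau=0$ outside a fixed compact set disjoint from the $\widehat Q_j$.

Let $\nu_{j,1}<\nu_{j,2}\leqslant\ldots$ be the Dirichlet eigenvalues of $\omega_j$, and let $\phi_{j,k}$ be real orthonormal eigenfunctions. For $E\in\R$ we denote by $\V_E(\Pi)$ the space of solutions to
\begin{equation}\label{1.1}
(\nabla-\iu\A)^2u+Eu=0\quad\text{in }\Pi,\qquad u=0\quad\text{on }\p\Pi,
\end{equation}
of at most polynomial growth. A pair $(j,k)$ with $\nu_{j,k}\leqslant E$ is called a \emph{channel}, and $n_E$ is the number of channels. Put $u_{j,k}(z):=(u(z,\cdot),\phi_{j,k})_{L_2(\omega_j)}$. The \emph{data} of $u$ are the vectors
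\begin{equation*}
a(u):=\big(u_{j,k}(0)\big),\qquad b(u):=\big(u_{j,k}'(0)\big)
\end{equation*}
in $\C^{n_E}$, indexed by the channels. The other coefficients $u_{j,k}$ decay exponentially. We set
\begin{equation*}
L_E(\Pi):=\{(a(u),b(u)):u\in\V_E(\Pi)\}.
\end{equation*}
The junction is \emph{regular at $E$} if only the zero solution has zero data, that is, if $E$ is not an eigenvalue.

We write $\la a,b\ra:=\sum a_j\overline{b}_j$. A subspace $L\subset\C^{2n}$ is \emph{Lagrangian} if $\dim L=n$ and $\la b,a\ra$ is real for all $(a,b)\in L$. It is \emph{real} if it is invariant under complex conjugation. The formula
\begin{equation}\label{1.2}
L=\{(a,b):a-\iu b=Z(a+\iu b)\}
\end{equation}
identifies Lagrangian subspaces with unitary matrices $Z$, and real ones with symmetric unitary matrices. Both sets are compact connected manifolds. For a regular junction, $L_E(\Pi)$ is Lagrangian, see Lemma~\ref{lm2.1}.

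Fix a point $x_0\in\p\Pi\setminus\bigcup_j\widehat Q_j$ and a ray issuing from it. We require the ray to be transversal to $\p\Pi$, to meet $\overline\Pi$ only at $x_0$, and to have a direction different from those of the outlets. Such a ray exists after shortening the outlets, if necessary: follow a generic line through $\Pi$ to its last point in $\overline\Pi$. We say that $\Pi'$ is $\Pi$ \emph{with a blind branch} if $\Pi'\supset\Pi$ is a junction with the same outlets, $\Pi'$ is diffeomorphic to $\Pi$, and $\p\Pi\setminus\p\Pi'$ lies in a small prescribed neighborhood of $x_0$.

Our first result says that a blind branch can produce any data.

\begin{thrm}\label{th1.1}
Let $\Pi$ be a junction, let $E_1,\ldots,E_r$ be distinct numbers with $n_{E_m}\geqslant1$, and let $L_m^0\subset\C^{2n_{E_m}}$ be Lagrangian subspaces. There exists a compact family of junctions with the following properties.
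\begin{enumerate}
\item Each member is $\Pi$ with a blind branch, carries a magnetic potential supported in the branch, and is regular at $E_1,\ldots,E_r$.
\item For all Lagrangian subspaces $L_m$ sufficiently close to $L_m^0$, some member $\Pi'$ satisfies
\begin{equation*}
L_{E_m}(\Pi')=L_m,\qquad m=1,\ldots,r.
\end{equation*}
\end{enumerate}
If all $L_m^0$ are real and one considers only real $L_m$, the same holds with $\A=0$.
\end{thrm}

Suppose that $E$ differs from all $\nu_{j,k}$, and let $\varkappa$ be the diagonal matrix with the entries $(E-\nu_{j,k})^{1/2}$ over the channels. The scattering matrix maps $\varkappa^{1/2}a+\iu\varkappa^{-1/2}b$ to $\varkappa^{1/2}a-\iu\varkappa^{-1/2}b$. Hence prescribing $L_E$ is the same as prescribing the scattering matrix. By Theorem~\ref{th1.1}, at finitely many such energies the scattering matrices of the Dirichlet Laplacian obey no restriction except unitarity and symmetry. In particular, any smooth local defect of a straight waveguide can be made exactly invisible at these energies by attaching one blind branch.

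We turn to the star graph with $n$ semi-infinite edges. The self-adjoint vertex couplings are the operators $H_L=-d^2/ds^2$ in $L_2(0,\infty)^n$ with the domains
\begin{equation*}
\{f\in H^2(0,\infty)^n:\ (f(0),f'(0))\in L\},
\end{equation*}
where $L\subset\C^{2n}$ is Lagrangian, see \cite[Sec.~1.4]{BK}. The Kirchhoff, $\delta$ and $\delta'$ couplings are real.

Let $\Pi$ be a junction whose $n$ cross-sections have the same lowest eigenvalue $\nu$; for instance, they may be congruent. Put $\phi_j:=\phi_{j,1}>0$. Given a junction $(\Pi_\e,\A_\e)$ with the same outlets, we introduce the thin domain $\Omega_\e:=\e\Pi_\e$ and the operator
\begin{equation*}
\mathcal H_\e:=-\big(\nabla-\iu\e^{-1}\A_\e(\cdot/\e)\big)^2-\e^{-2}\nu
\end{equation*}
in $L_2(\Omega_\e)$, subject to the Dirichlet condition. We define an isometry $J_\e:L_2(0,\infty)^n\to L_2(\Omega_\e)$ as follows. At the point of $\e Q_j$ with the coordinates $(\e z,\e\xi)$ the function $J_\e f$ equals $\e^{-(d-1)/2}f_j(\e z)\phi_j(\xi)$, and elsewhere it vanishes.

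The second result describes all limiting couplings.

\begin{thrm}\label{th1.2}
Let $L\subset\C^{2n}$ be Lagrangian.
\begin{enumerate}
\item For small $\e>0$ there exist junctions $(\Pi_\e,\A_\e)$, each being $\Pi$ with a blind branch and all belonging to one compact family, such that
\begin{equation}\label{1.3}
\big\|(\mathcal H_\e-\iu)^{-1}-J_\e(H_L-\iu)^{-1}J_\e^*\big\|\leqslant C\e^{1/2}.
\end{equation}
If $L$ is real, one can take $\A_\e=0$.
\item Let $\A_\e=0$, and let $\Omega_\e$ be arbitrary open sets containing the rods $\e Q_j$. If $J_\e^*(\mathcal H_\e-\iu)^{-1}J_\e$ converges weakly to $(H_L-\iu)^{-1}$, then $L$ is real.
\end{enumerate}
\end{thrm}

Thus the limits of pure Dirichlet Laplacians are exactly the real couplings. In contrast to \cite{EP}, we use no electric potential and do not change the topology. In the plane, $\Omega_\e$ is simply connected if $\Pi$ is. The core of $\Omega_\e$ has diameter $O(\e)$, although we give no estimate of the constant. For a scale invariant $L$ the proof gives a junction independent of $\e$, so every real projector occurs in the setting of \cite{MV}, \cite{G}. The junctions may have eigenvalues below $\nu$; this does not affect (\ref{1.3}).

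We take from \cite{BC} the method of reduction, but none of its theorems. Coupling of modes by a resonant grating is the principle of the Bragg mirror \cite{Y}. Superposing oscillations tuned to several energies is familiar from \cite{N}, \cite{S}. The passage from approximate to exact data by a topological argument follows Colin de Verdi\`ere \cite{CdV}. Small deviations from a threshold resonance were used to generate couplings in \cite{CE}.

\section{Reduction to a bounded domain}

Let $X$ be the space of functions in $H^1(\Pi^0)$ vanishing on $\p\Pi^0\cap\p\Pi$. For $u\in X$ the numbers $u_{j,k}(0)$ and the vector $a(u)$ are defined by the traces at $z=0$. We introduce the Hermitian form
\begin{align*}
q(u,v):={}&\int_{\Pi^0}\Big((\nabla-\iu\A)u\cdot\overline{(\nabla-\iu\A)v}-Eu\overline v\Big)
\\
&+\sum_{\nu_{j,k}>E}(\nu_{j,k}-E)^{1/2}\,u_{j,k}(0)\,\overline{v_{j,k}(0)}.
\end{align*}
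It is bounded on $X$, and it is the sum of a coercive form and a compact one. For $v\in X$ we define in $Q_j$ the function
\begin{equation*}
v^{\mathrm e}:=\sum_{k:\,\nu_{j,k}>E}v_{j,k}(0)\,e^{-(\nu_{j,k}-E)^{1/2}z}\phi_{j,k}(\xi),\qquad\|v^{\mathrm e}\|_{H^1(Q_j)}\leqslant C\|v\|_X.
\end{equation*}
By separation of variables and Green's formula, restriction to $\Pi^0$ identifies $\V_E(\Pi)$ with the set of $u\in X$ for which there is a vector $b$ such that
\begin{equation}\label{2.1}
q(u,v)=\la b,a(v)\ra\quad\text{for all }v\in X.
\end{equation}
In this case $b=b(u)$. We call a form \emph{invertible} if it defines an isomorphism of the space onto its antidual.

\begin{lmm}\label{lm2.1}
If $\Pi$ is regular at $E$, the form
\begin{equation*}
\widetilde q(u,v):=q(u,v)+\iu\la a(u),a(v)\ra
\end{equation*}
is invertible on $X$, and $L_E(\Pi)$ is Lagrangian. In a compact family of junctions regular at $E$, the inverses are uniformly bounded and $L_E$ depends continuously on the parameter.
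\end{lmm}

\begin{proof}
The form is Fredholm of index zero. If $u$ is in its kernel, the imaginary part of $\widetilde q(u,u)$ gives $a(u)=0$. Then (\ref{2.1}) holds with $b=0$, and $u=0$ by regularity.

Consequently, for each $w\in\C^{n_E}$ the equation $\widetilde q(u,v)=\la w,a(v)\ra$ has a unique solution. It is the unique $u\in\V_E(\Pi)$ with $b(u)+\iu a(u)=w$. Hence $\dim L_E=n_E$. Moreover, $\la b(u),a(u)\ra=q(u,u)$ is real.

In a compact family we pull the forms back by $\Phi_\tau$. They then act in one space and are norm-continuous in $\tau$, and so are their inverses. The subspace $L_E$ is the range of the injective map $w\mapsto(a(u),b(u))$, which is continuous in $\tau$.
\end{proof}

The next lemma is a genericity statement of the kind studied in \cite{H}.

\begin{lmm}\label{lm2.2}
Let $\A=0$, let $\Gamma$ be a non-empty open subset of $\p\Pi\setminus\bigcup_j\widehat Q_j$, and let $E_1,\ldots,E_r$ be given. After an arbitrarily small smooth deformation of $\Gamma$, the following holds for each $E=E_m$.
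\begin{enumerate}
\item The map $u\mapsto a(u)$ is a bijection of $\V_E(\Pi)$ onto $\C^{n_E}$, and $b(u)=Ma(u)$ with a real symmetric matrix $M$.
\item Suppose that the channels are split into two given groups, the first not larger than the second. Then the block $B$ of $M$ with rows in the first group and columns in the second has linearly independent rows.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $X_0:=\{v\in X:a(v)=0\}$. By (\ref{2.1}), the first statement holds if $q$ is invertible on $X_0$, and then $q(u,v)=\la Ma(u),a(v)\ra$ on $\V_E(\Pi)$. This invertibility and the second statement persist under small deformations. It is therefore enough to treat one energy.

We deform $\Pi$ by $\mathrm{id}+tT$, where $T$ is a smooth vector field supported near a point of $\Gamma$. Let $q_t$ be the form pulled back to $X$; it is smooth in $t$. For real $u,v\in\V_E(\Pi)$, integration by parts gives Hadamard's formula
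\begin{equation}\label{2.2}
\frac{d}{dt}q_t(u,v)\Big|_{t=0}=-\int_\Gamma(T\cdot\n)\,\p_\n u\,\p_\n v,
\end{equation}
where $\n$ is the outward normal. If $u\neq0$, then $\p_\n u$ cannot vanish on an open part of $\Gamma$. Otherwise the extension of $u$ by zero across that part would be a solution, hence analytic, and $u$ would vanish identically.

The kernel $X_1$ of $q$ on $X_0$ is a finite-dimensional subspace of $\V_E(\Pi)$. Choose $T$ with $T\cdot\n\geqslant0$ and $T\cdot\n\not\equiv0$. Then the form (\ref{2.2}) is negative definite on $X_1$. On the orthogonal complement of $X_1$ in $X_0$ the form $q$ is invertible. The Schur complement of $q_t$ on $X_1$ is $t$ times the form (\ref{2.2}), up to $O(t^2)$. Thus $q_t$ is invertible on $X_0$ for small $t\neq0$.

Now let $q$ be invertible on $X_0$, and suppose that the rows of $B$ are dependent. Take real non-zero vectors $a\in\ker B^T$ and $p\in\ker B$. Let $u,v$ be the solutions with $a(u)=(a,0)$ and $a(v)=(0,p)$. Their variations in $t$ lie in $X_0$, so the derivative of $\la B_tp,a\ra$ at $t=0$ equals (\ref{2.2}). Each of $\p_\n u$, $\p_\n v$ is non-zero on a dense open subset of $\Gamma$, so this derivative is non-zero for a suitable $T$. Then $\operatorname{rank}B_t>\operatorname{rank}B$ for small $t\neq0$. Finitely many such steps complete the proof.
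\end{proof}

\section{Proof of Theorem~\ref{th1.1}}

The blind branch consists of a neck, a long corrugated rod and a cap. We first construct these parts and write down the effective system in the rod. Then we justify this system and remove the remaining error by a fixed point argument. We treat the real and the general case together.

We begin with the cross-section of the rod. Let $W_0\subset\R^{d-1}$ be a smooth bounded domain, diffeomorphic to a ball, all of whose Dirichlet eigenvalues $\mu_j^0$ are simple. For $d=2$ we take an interval. For $d\geqslant3$ such domains exist, since simplicity of the spectrum is generic under smooth deformations of a domain \cite{U}, \cite{H}. The domain $W:=\theta^{-1/2}W_0$ has the eigenvalues $\mu_j=\theta\mu_j^0$. Let $\psi_j$ be its real orthonormal eigenfunctions, extended smoothly to $\R^{d-1}$. Denote by $N_m$ the number of $\mu_j<E_m$, and put
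\begin{equation*}
k_{m,j}:=(E_m-\mu_j)^{1/2},\qquad j\leqslant N_m.
\end{equation*}

\begin{lmm}\label{lm3.1}
One can choose $\theta$ so that $N_m\geqslant n_{E_m}$ and $\mu_j\neq E_m$ for all $m,j$, and so that for all admissible indices
\begin{equation}\label{3.1}
\begin{aligned}
&k_{l,p}+k_{l,q}\neq k_{m,i}-k_{m,j},
\\
&k_{l,p}+k_{l,q}\neq k_{m,i}+k_{m,j}\quad\text{unless }l=m\text{ and }\{p,q\}=\{i,j\}.
\end{aligned}
\end{equation}
\end{lmm}

\begin{proof}
All $E_m$ are positive, so $N_m\geqslant n_{E_m}$ for small $\theta$. The equalities $\mu_j=E_m$ exclude countably many $\theta$. Each equality forbidden in (\ref{3.1}) is an equation for $\theta$ which is analytic on an interval $[0,\theta_0)$. It suffices to check that none of them is an identity.

At $\theta=0$ the first equality fails, and the second fails if $l\neq m$. If the second is an identity for $l=m$, the terms of orders $\theta$ and $\theta^2$ show that the pairs $\mu_p^0,\mu_q^0$ and $\mu_i^0,\mu_j^0$ have the same sum and the same sum of squares. Then $\{p,q\}=\{i,j\}$ by simplicity of the spectrum.
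\end{proof}

From now on $W$ is fixed. When the energy $E=E_m$ is fixed, we omit the index $m$ and write $K:=\operatorname{diag}(k_1,\ldots,k_N)$.

Next we construct the two ends of the rod. The distance from the ray issuing from $x_0$ to $\overline\Pi$ grows linearly. Hence, far along the ray, there is room for an outlet $Q_0=\{(x,y):x>0,\ y\in W\}$ together with a wide neighborhood. We join $Q_0$ to $\Pi$ by a smooth neck running along the ray, and obtain a junction $\Pi_*$ with the outlets $Q_0,Q_1,\ldots,Q_n$. For $u\in\V_E(\Pi_*)$ let $(a,b)$ be its data in $Q_1,\ldots,Q_n$, and let $(p,p')$ be its data in $Q_0$. By Lemma~\ref{lm2.2}, after a small deformation of the neck we have the following at each $E_m$: the solution $u$ is determined by $(a,p)$, and
\begin{equation}\label{3.2}
b=M_1a+Bp,\qquad p'=B^Ta+M_2p.
\end{equation}
Here all matrices are real, $M_1$ and $M_2$ are symmetric, and $BB^T$ is invertible.

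For a Lagrangian subspace $L\subset\C^{2n_E}$ we define
\begin{align*}
\ell(L):=\big\{(p,\ B^Ta+M_2p+c):\ &(a,b)\in L,\ c\in\ker B,
\\
&p=B^T(BB^T)^{-1}(b-M_1a)\big\}.
\end{align*}
The range of $B^T$ is orthogonal to $\ker B$, and $B^T$ is injective. Thus $\ell(L)$ is the image of $L\times\ker B$ under a fixed real injective map. It has dimension $N$, depends smoothly on $L$, and is real if $L$ is. It is Lagrangian, because
\begin{equation*}
\la B^Ta+M_2p+c,p\ra=\la a,b\ra-\la a,M_1a\ra+\la M_2p,p\ra\in\R.
\end{equation*}
Comparing the definition of $\ell(L)$ with (\ref{3.2}) and using the same orthogonality, we obtain the following property.

\medskip
\noindent(P) \emph{If $u\in\V_E(\Pi_*)$ and $(p,p')\in\ell(L)$, then $(a,b)\in L$. If in addition $(a,b)=0$, then $u=0$.}
\medskip

Indeed, the comparison forces $c=0$ and identifies $(a,b)$ with the pair in the definition of $\ell(L)$. If this pair is zero, then $p=0$.

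The cap $\Pi_c$ is the cylinder $\{x<2,\ y\in W\}$ closed off smoothly at its right end. It is a junction with the single outlet $\{x<0\}\times W$. By Lemma~\ref{lm2.2} we may assume that it is regular at all $E_m$. The values and the $x$-derivatives of the channel coefficients at $x=0$ of its solutions form a real Lagrangian subspace $\ell_c$.

As in (\ref{1.2}), a Lagrangian subspace of $\C^{2N}$ is given by
\begin{equation}\label{3.3}
K^{1/2}p-\iu K^{-1/2}p'=Z\big(K^{1/2}p+\iu K^{-1/2}p'\big)
\end{equation}
with a unitary matrix $Z$, which is symmetric if the subspace is real.

Consider the manifold of tuples $\bL=(L_1,\ldots,L_r)$ of Lagrangian subspaces, or of real ones in the real case. Fix a chart onto a Euclidean space which is centered at $(L_1^0,\ldots,L_r^0)$, and let $\mathcal B$ be the closed unit ball in this chart. The ball is contractible and the manifolds of matrices are connected. Hence there exist unitary matrices $Z_m(t,\bL)$, smooth in $(t,\bL)\in[0,1]\times\mathcal B$ and symmetric in the real case, such that
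\begin{equation}\label{3.4}
Z_m(t,\bL)\ \text{represents}\ \ell(L_m)\ \text{for}\ t\leqslant\tfrac14,\quad\text{and}\ \ell_c\ \text{for}\ t\geqslant\tfrac34.
\end{equation}

We proceed to the rod. Choose real vector fields $Y_1\in C_0^\infty(\R^{d-1})$, supported near $\overline W$, and $Y_2\in C_0^\infty(W)$. They define Hermitian matrices with the entries
\begin{equation*}
V^{(1)}_{ij}:=\int_{\p W}(Y_1\cdot\n)\,\p_\n\psi_i\,\p_\n\psi_j,\qquad
V^{(2)}_{ij}:=-\iu\int_WY_2\cdot(\psi_i\nabla\psi_j-\psi_j\nabla\psi_i).
\end{equation*}
The first matrix is symmetric and the second is antisymmetric. For $d=2$ the boundary integral is a sum over two points.

The functional $Y_1\mapsto V_{ij}^{(1)}$ is non-zero by unique continuation. For $i\neq j$ the functional $Y_2\mapsto V_{ij}^{(2)}$ is non-zero, since $\psi_i$ and $\psi_j$ are analytic in $W$ and not proportional. We can therefore fix $Y_1,Y_2$ so that all these entries with $i,j\leqslant\max_mN_m$ are non-zero.

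Given coefficients $c^{(\sigma)}_{m,ij}=c^{(\sigma)}_{m,ji}$ in $C_0^\infty(0,1)$, we put
\begin{equation*}
g_\sigma(x,t):=2\operatorname{Re}\sum_{m=1}^r\ \sum_{i\leqslant j\leqslant N_m}c^{(\sigma)}_{m,ij}(t)\,e^{\iu(k_{m,i}+k_{m,j})x},\qquad\sigma=1,2.
\end{equation*}
For small $h>0$ the rod is the set $\{0\leqslant x\leqslant1/h,\ y\in W_x\}$ with the potential $\A$, where
\begin{equation*}
W_x:=\{y+hg_1(x,hx)Y_1(y):y\in W\},\qquad\A:=\big(0,\ hg_2(x,hx)Y_2(y)\big).
\end{equation*}
After scaling by $h$ it is a thin rod of unit length, with the slow variable $t=hx$. At the energy $E$ we look for solutions with the leading term
\begin{equation*}
\sum_{j\leqslant N}(2k_j)^{-1/2}\big(\beta_j^+(t)e^{\iu k_jx}+\beta_j^-(t)e^{-\iu k_jx}\big)\psi_j(y).
\end{equation*}
The solvability condition for the next term leads to the effective system
\begin{equation}\label{3.5}
\frac{d\beta^+}{dt}=P\beta^-,\qquad\frac{d\beta^-}{dt}=P^*\beta^+,\qquad
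P_{ij}:=\frac{\iu\big(c^{(1)}_{ij}V^{(1)}_{ij}+c^{(2)}_{ij}V^{(2)}_{ij}\big)}{2(k_ik_j)^{1/2}},
\end{equation}
which is derived rigorously in Lemma~\ref{lm3.2}.

The coefficients $c^{(1)}$ control the symmetric part of $P$, and $c^{(2)}$ control its antisymmetric part. We set $c^{(2)}_{m,ii}=0$ and determine the remaining coefficients by the requirement
\begin{equation}\label{3.6}
P_m(t)=\tfrac12\,\p_tZ_m(t,\bL),\qquad m=1,\ldots,r.
\end{equation}
They are smooth in $(t,\bL)$ and vanish for $t\notin[\frac14,\frac34]$. In the real case $c^{(2)}=0$, so $\A=0$.

The reason for (\ref{3.6}) is the following. Differentiating $ZZ^*=I$, we get $ZP^*=-PZ^*$. For a solution of (\ref{3.5}) this gives
\begin{equation}\label{3.7}
\frac{d}{dt}(\beta^+-Z\beta^-)=-P\beta^--ZP^*\beta^+=PZ^*(\beta^+-Z\beta^-).
\end{equation}
Hence, if $\beta^+=Z\beta^-$ holds at one value of $t$, it holds at all of them.

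Let $\Pi_{h,\bL}$ be the junction obtained from $\Pi_*$ by replacing $Q_0$ with the rod, followed by the part $\{x>0\}$ of the cap shifted by $1/h$. For fixed small $h$, the junctions $\Pi_{h,\bL}$, $\bL\in\mathcal B$, form a compact family, and each of them is $\Pi$ with a blind branch. By Dirichlet's theorem on simultaneous approximation, there is a sequence $h\to0$ along which
\begin{equation}\label{3.8}
e^{\iu k_{m,j}/h}\to1\quad\text{for all }m\text{ and }j\leqslant N_m.
\end{equation}
Below $h$ runs through this sequence.

We pass to the justification. Fix $E=E_m$. For $u\in\V_E(\Pi_{h,\bL})$ and $0\leqslant x\leqslant1/h$ we define vectors $f,\a^\pm\in\C^N$ by
\begin{equation*}
f_j(x):=\int_{W_x}u\psi_j\,dy,\qquad\a^\pm(x):=(2K)^{-1/2}e^{\mp\iu Kx}(Kf\mp\iu f').
\end{equation*}
Then $f=(2K)^{-1/2}(e^{\iu Kx}\a^++e^{-\iu Kx}\a^-)$.

\begin{lmm}\label{lm3.2}
Let $h\to0$ and $\bL_h\to\bL$, and let $u_h\in\V_E(\Pi_{h,\bL_h})$ satisfy $|u_h|\leqslant1$ in the core. Then, along a subsequence, $\a_h^\pm(t/h)\to\beta^\pm(t)$ uniformly on $[0,1]$. The limit solves (\ref{3.5}) with $P=\frac12\p_tZ(t,\bL)$.
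\end{lmm}

\begin{proof}
We omit the subscript $h$. The boundaries of the rods and the potentials are uniformly smooth. By elliptic estimates, $u$ is bounded in $C^3$ on the rod, uniformly in $h$. Let $\widetilde u(x,y):=u(x,y+hg_1Y_1(y))$ for $y\in W$. We claim that
\begin{equation}\label{3.9}
\sup_{1/4\leqslant hx\leqslant3/4}\Big\|\widetilde u(x,\cdot)-\sum_{j\leqslant N}f_j(x)\psi_j\Big\|_{C^1(\overline W)}\to0.
\end{equation}
Indeed, take any points $x_h$ in this range. A subsequence of $\widetilde u(x_h+\cdot,\cdot)$ converges locally in $C^2$ to a bounded solution of $(\Delta+E)v=0$ in $\R\times W$ vanishing on the boundary. For $j>N$ the coefficient of $v$ at $\psi_j$ is a bounded solution of $v_j''=(\mu_j-E)v_j$ with $\mu_j>E$, so it is zero. This proves (\ref{3.9}).

Next we derive an equation for $f$. At the point of $\p W_x$ corresponding to $y\in\p W$ we have
\begin{equation}\label{3.10}
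\psi_i=hg_1\,(Y_1\cdot\n)\,\p_\n\psi_i(y)+O(h^2).
\end{equation}
The velocity of $\p W_x$ with respect to $x$ is $O(h)$, and $u$ vanishes on $\p W_x$. Therefore
\begin{equation*}
f_i'=\int_{W_x}u_x\psi_i,\qquad f_i''=\int_{W_x}u_{xx}\psi_i+O(h^2).
\end{equation*}
We express $u_{xx}$ from (\ref{1.1}) and apply Green's formula in $W_x$. The function $(\Delta_y+\mu_i)\psi_i$ vanishes in $W$. The set $W_x\setminus W$ has measure $O(h)$, and $u=O(h)$ on it. Hence
\begin{equation*}
f_i''+k_i^2f_i=-\int_{\p W_x}\psi_i\,\p_\n u+\iu hg_2\int_W\psi_i\big(2Y_2\cdot\nabla_yu+u\operatorname{div}Y_2\big)+O(h^2).
\end{equation*}
By (\ref{3.9}) and (\ref{3.10}), this gives
\begin{equation*}
f''+K^2f=-hGf+o(h),\qquad G:=g_1V^{(1)}+g_2V^{(2)}=G^*,
\end{equation*}
uniformly on $[0,1/h]$. Outside the range in (\ref{3.9}) the rod is straight, $G=0$, and the equation holds without error. In terms of $\a^\pm$ it reads
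\begin{equation}\label{3.11}
(\a^\pm)'=\pm\iu h\,(2K)^{-1/2}e^{\mp\iu Kx}\,G\,(2K)^{-1/2}\big(e^{\iu Kx}\a^++e^{-\iu Kx}\a^-\big)+o(h).
\end{equation}

The coefficients in (\ref{3.11}) are finite sums of terms $h\gamma(hx)e^{\iu\rho x}$, where the frequencies $\rho$ do not depend on $h$ and the functions $\gamma$ are bounded in $C^1$. By (\ref{3.1}), the terms with $\rho=0$ add up to $hP\a^-$ in the equation for $\a^+$, and to $hP^*\a^+$ in the equation for $\a^-$. Here $P$ corresponds to $\bL_h$. Since $\a^\pm=O(1)$ and $(\a^\pm)'=O(h)$, an integration by parts shows that for $\rho\neq0$
\begin{equation*}
h\int_0^x\gamma(hs)e^{\iu\rho s}\a^\pm(s)\,ds=O(h),\qquad0\leqslant x\leqslant1/h.
\end{equation*}
Thus the functions $t\mapsto\a^\pm(t/h)$ satisfy the integrated form of (\ref{3.5}) up to $o(1)$. They are uniformly bounded and uniformly Lipschitz, and the Arzel\`a--Ascoli theorem completes the proof.
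\end{proof}

\begin{lmm}\label{lm3.3}
For small $h$, all junctions $\Pi_{h,\bL}$, $\bL\in\mathcal B$, are regular at $E_1,\ldots,E_r$. Moreover, $L_{E_m}(\Pi_{h,\bL})\to L_m$ as $h\to0$, uniformly in $\bL\in\mathcal B$.
\end{lmm}

\begin{proof}
Fix $E=E_m$. Let $h\to0$ and $\bL_h\to\bL$, and let $u_h\in\V_E(\Pi_{h,\bL_h})$ be normalized by $\sup|u_h|=1$ over the core. We shall show that, along a subsequence, the data of $u_h$ converge to a non-zero element of $L_m$.

This implies the lemma. First, the data cannot vanish, which gives regularity for small $h$. Second, every limit of unit vectors of $L_E(\Pi_{h,\bL_h})$ lies in $L_m$. These subspaces have the same dimension by Lemma~\ref{lm2.1}, so they converge. Uniformity follows from the compactness of $\mathcal B$.

The functions $u_h$ are bounded in the parts $-1<z<0$ of the cylinders $\widehat Q_j$. By separation of variables their data are bounded, and they grow at most linearly in the outlets, uniformly in $h$. The rod is straight within the distance $1/(4h)$ from its ends. By elliptic estimates we can pass to a subsequence for which, locally uniformly with derivatives,
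\begin{equation*}
u_h\to u_*\in\V_E(\Pi_*),\qquad u_h(\cdot+1/h,\cdot)\to u_c\in\V_E(\Pi_c),
\end{equation*}
and for which Lemma~\ref{lm3.2} applies.

The vectors $\sqrt2\,\beta^\pm(0)$ equal $K^{1/2}p\mp\iu K^{-1/2}p'$, where $(p,p')$ are the data of $u_*$ in $Q_0$. By (\ref{3.8}), the vectors $\sqrt2\,\beta^\pm(1)$ are expressed in the same way through $u_c$. Hence (\ref{3.3}) and (\ref{3.4}) give $\beta^+(1)=Z(1,\bL)\beta^-(1)$. By (\ref{3.7}) we get $\beta^+(0)=Z(0,\bL)\beta^-(0)$, that is, $(p,p')\in\ell(L_m)$. Property (P) now shows that the limit $(a,b)$ of the data of $u_h$ belongs to $L_m$.

Suppose that $(a,b)=0$. Then $u_*=0$ by (P). Therefore $\beta^\pm\equiv0$, and $u_c=0$ since the cap is regular. It follows that the points at which $|u_h|=1$ lie in the rod, and that their distance to both of its ends tends to infinity. Translating these points to $x=0$, we obtain in the limit a non-zero bounded solution in $\R\times W$. Its coefficients at $\psi_j$ vanish for $j>N$, as in the proof of (\ref{3.9}). They also vanish for $j\leqslant N$, because $\a_h^\pm\to0$ uniformly. This is a contradiction.
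\end{proof}

It remains to remove the error. Consider the map
\begin{equation*}
\mathcal G_h(\bL):=\big(L_{E_1}(\Pi_{h,\bL}),\ldots,L_{E_r}(\Pi_{h,\bL})\big),\qquad\bL\in\mathcal B.
\end{equation*}
In the real case its values are real, since $\A=0$. By Lemmas~\ref{lm2.1} and~\ref{lm3.3} we can fix $h$ so that $\mathcal G_h$ is continuous and, in our chart, $|\mathcal G_h(\bL)-\bL|\leqslant\frac12$ on $\mathcal B$. Let $|\bL'|\leqslant\frac12$. The continuous map $\bL\mapsto\bL'+\bL-\mathcal G_h(\bL)$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and at this point $\mathcal G_h(\bL)=\bL'$. Thus the family $\Pi_{h,\bL}$, $\bL\in\mathcal B$, has all the required properties. Theorem~\ref{th1.1} is proved.

\section{Proof of Theorem~\ref{th1.2}}

We first prove the second statement. Let $\mathcal C$ denote complex conjugation. If $\A_\e=0$, then $\mathcal C$ commutes with $\mathcal H_\e$ and $J_\e$. Hence $R_\e:=J_\e^*(\mathcal H_\e-\iu)^{-1}J_\e$ satisfies $\mathcal CR_\e\mathcal C=R_\e^*$. This identity survives weak limits, so
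\begin{equation*}
\mathcal C(H_L-\iu)^{-1}\mathcal C=(H_L+\iu)^{-1}.
\end{equation*}
Therefore $\mathcal C$ preserves the domain of $H_L$, and $L$ is real.

We pass to the first statement. By \cite[Thm.~1.4.4]{BK}, there are an orthogonal projector $D$ in $\C^n$ and a Hermitian operator $\Lambda$ in $\ker D$ such that
\begin{equation*}
L=\{(a,b):Da=0,\ (I-D)b=\Lambda a\}.
\end{equation*}
The Lagrangian subspace $L_\e:=\{(a,\e b):(a,b)\in L\}$ is given by the same formula with $\e\Lambda$ in place of $\Lambda$. As $\e\to0$, it converges to the subspace $L^0$ corresponding to $\Lambda=0$. If $L$ is real, so are $L_\e$ and $L^0$.

At the energy $E=\nu$ there are exactly $n$ channels, namely $(j,1)$. We apply Theorem~\ref{th1.1} with $r=1$, $E_1=\nu$ and the subspace $L^0$. For small $\e$ it gives junctions $(\Pi_\e,\A_\e)$, taken from one compact family of junctions regular at $\nu$, such that
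\begin{equation}\label{4.1}
L_\nu(\Pi_\e)=L_\e.
\end{equation}
For real $L$ we have $\A_\e=0$.

The unitary dilations by $\e^{-1}$ transform $\mathcal H_\e$, $H_L$ and $J_\e$ into
\begin{equation*}
\e^{-2}\big(-(\nabla-\iu\A_\e)^2-\nu\big)\ \text{ in }L_2(\Pi_\e),\qquad\e^{-2}H_{L_\e},\qquad J:=J_1,
\end{equation*}
respectively. We work in these variables, and all constants below are independent of $\e$. Let $F\in L_2(\Pi_\e)$ with $\|F\|=1$, and let $u:=(\mathcal H_\e-\iu)^{-1}F$. Then $\|u\|\leqslant1$ and
\begin{equation}\label{4.2}
\big(-(\nabla-\iu\A_\e)^2-\nu\big)u=F_\e:=\e^2(F+\iu u),\qquad\|F_\e\|\leqslant2\e^2.
\end{equation}

The function $f:=J^*u$ satisfies $-f''=J^*F_\e$, so $\|f\|\leqslant1$ and $\|f''\|\leqslant2\e^2$. On the half-line we have
\begin{equation*}
|f(0)|\leqslant C\|f\|^{3/4}\|f''\|^{1/4},\qquad|f'(0)|\leqslant C\|f\|^{1/4}\|f''\|^{3/4}.
\end{equation*}
Hence the vectors $a:=f(0)$ and $b:=f'(0)$ obey
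\begin{equation}\label{4.3}
|a|\leqslant C\e^{1/2},\qquad|b|\leqslant C\e^{3/2}.
\end{equation}

Take $v\in X$ and extend it to $Q_j$ as $v^{\mathrm e}+a_j(v)\chi(z)\phi_j(\xi)$, where $\chi$ is a smooth cut-off function with $\chi(0)=1$. We test (\ref{4.2}) against this extension and integrate by parts in the outlets. The integrals containing $\chi$ cancel by the equation for $f$, and we get
\begin{equation*}
q(u,v)=\la b,a(v)\ra+(F_\e,v)_{L_2(\Pi_\e^0)}+\sum_{j=1}^n(F_\e,v^{\mathrm e})_{L_2(Q_j)}.
\end{equation*}
The terms containing $F_\e$ are bounded by $C\e^2\|v\|_X$.

Let $u^0\in\V_\nu(\Pi_\e)$ be the solution whose data satisfy $b^0+\iu a^0=b+\iu a$. Then $|\widetilde q(u-u^0,v)|\leqslant C\e^2\|v\|_X$ for all $v\in X$. By Lemma~\ref{lm2.1} and (\ref{4.3}),
\begin{equation*}
\|u-u^0\|_X\leqslant C\e^2,\qquad\|u^0\|_X\leqslant C\e^{1/2}.
\end{equation*}
Together with (\ref{4.1}) this gives
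\begin{equation}\label{4.4}
\|u\|_X\leqslant C\e^{1/2},\qquad|a-a^0|+|b-b^0|\leqslant C\e^2,\qquad(a^0,b^0)\in L_\e.
\end{equation}

In $Q_j$ the function $w:=u-f_j\phi_j-u^{\mathrm e}$ belongs to $H_0^1(Q_j)$ and is orthogonal to $\phi_j$ in each cross-section. It solves $(-\Delta-\nu)w=F_\e-(J^*F_\e)_j\phi_j$. Since $\nu_{j,2}>\nu$, we get $\|w\|\leqslant C\e^2$. Combining this with (\ref{4.4}) and the estimate for $u^{\mathrm e}$, we obtain
\begin{equation}\label{4.5}
\|u-Jf\|_{L_2(\Pi_\e)}\leqslant C\e^{1/2}.
\end{equation}

Finally, we compare $f$ with $\widehat f:=(\e^{-2}H_{L_\e}-\iu)^{-1}J^*F$. Both functions are square integrable solutions of $-f''-\iu\e^2f=\e^2J^*F$. Therefore
\begin{equation*}
f-\widehat f=c\,e^{-\kappa\e z},\qquad\kappa:=e^{-\iu\pi/4},\quad c\in\C^n.
\end{equation*}
The boundary values of $\widehat f$ lie in $L_\e$. By (\ref{4.4}), the pair $(c,-\kappa\e c)$ differs by $O(\e^2)$ from some pair $(a^1,b^1)\in L_\e$. Since $\la b^1,a^1\ra$ is real, taking the imaginary part gives
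\begin{equation*}
\e|c|^2\leqslant C\e^2|c|+C\e^4.
\end{equation*}
Hence $|c|\leqslant C\e$ and $\|f-\widehat f\|\leqslant C\e^{1/2}$. Together with (\ref{4.5}) this proves (\ref{1.3}) and completes the proof of Theorem~\ref{th1.2}.

\end{document}
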